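\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cont}{\operatorname{c}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\U}{\mathcal U}

\title[Stacked bases for integer-valued polynomials]
{A short proof of the stacked bases property for rings of integer-valued polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
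Chen recently proved that $\Int(\mathcal O_F)$ has the stacked bases
property for every number field $F$. We give a short proof, valid for
$\Int(E,D)$ whenever $E$ is a subset of a Dedekind domain $D$ with finite
residue fields. The argument fixes one rank-one summand and varies the
projection onto it. In an independent section we shorten the proof of
Chen's description of maximal ideals over rank-one valuation domains.
\end{abstract}
\maketitle

\section{Introduction}
Given a domain $D$ with quotient field $K$ and a subset $E$ of $D$, put
\[
 \Int(E,D)=\{f\in K[X]:f(E)\subseteq D\},
\]
and abbreviate $\Int(D,D)$ to $\Int(D)$. A domain $R$ is \emph{Pr\"ufer}
when all its nonzero finitely generated ideals are invertible. It has the
\emph{stacked bases property} when each finitely generated submodule $N$
of each $R^m$ admits a simultaneous decomposition
\[
 R^m=P_1\oplus\cdots\oplus P_m,\qquad N=I_1P_1\oplus\cdots\oplus I_rP_r,
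\]
where $r$ is the rank of $N$, the $P_i$ are projective of rank one, and
$I_1\supseteq\cdots\supseteq I_r$ are nonzero ideals.

Brewer, Katz and Ullery \cite{BKU} asked whether all Pr\"ufer domains have
this property. The following test case is the subject of Chabert's paper
\cite{Chabert}.
\begin{question}\label{q:intz}
Is the stacked bases property satisfied by the Pr\"ufer domain
$\Int(\mathbb Z)$?
\end{question}

Brewer and Klingler \cite{BK} treated $\Int(D)$ for semi-local principal
ideal domains $D$ with finite residue fields. For the ring of integers
$\mathcal O_F$ of a number field, Boulanger and Chabert
\cite[Theorem~5.6]{BC}, continuing \cite{Chabert}, reduced the problem to
a statement about $2\times2$ matrices $B$ over $\Int(\mathcal O_F)$.
Chen \cite[Theorem~2.2]{Chen} proved that statement, and so answered
Question~\ref{q:intz} affirmatively for all number fields. Chen's proof,
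the only one we know of, constructs a vector along the locus $\det B=0$,
lifts it, and corrects it by elementary matrices at finitely many primes.
It relies on the description of the spectrum, polynomial approximation
over local fields, finiteness of the class group, and the almost strong
Skolem property.

Theorem~\ref{thm:main} below contains Chen's theorem. Its proof uses none
of these tools, nor the reduction to $2\times2$ matrices. Besides the
classical Pr\"ufer property of $\Int(D)$, it needs only that $K[X]$ is
principal and that $D/aD$ is finite for $a\ne0$. The task is to find a
rank-one summand inside a submodule $N$ of unit content. Linear algebra
over $K[X]$ gives a rank-one summand $L$ with $aL\subseteq N$ for a
nonzero constant $a$. Instead of moving $L$ into $N$, we keep $L$ fixed
and look for a projection onto $L$ that maps $N$ onto $L$. Every
projection does so away from $a$. We may therefore adjust the projection
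freely modulo $a$, where there are enough idempotents to patch local
solutions. The locus $\det B=0$ never appears.

Several ingredients are borrowed. Inverting the constants and then
working modulo a single constant is the device of
\cite[Proposition~4.3]{Chabert} and \cite[\S5]{BC}. The closest argument
we know is Zabavsky's \cite[Theorem~6]{Zabavsky}, which builds on
\cite{Kaplansky49,McGovern}: a B\'ezout domain is an elementary divisor
ring if it becomes one after inverting the elements $a$ whose quotient
rings have stable range one. That theorem does not apply to
$\Int(\mathbb Z)$, whose Picard group has infinite rank \cite{GHLS}, but
our Proposition~\ref{prop:summand} may be viewed as a version of its proof
with rank-one projective modules in place of basis vectors. Patching by
idempotents is the usual way to show that zero-dimensional rings are
local-global. The final induction is the known passage from unit-content
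summands to stacked bases \cite[Theorem~6]{BKU}, which we reprove.

Section~\ref{sec:stacked} contains the whole proof.
Section~\ref{sec:max} is independent of it and shortens a second argument
of \cite{Chen}, which settled a conjecture of \cite[\S3]{BC} on maximal
ideals.

\section{Stacked bases and projections}\label{sec:stacked}
Throughout this section, $D$ is a Dedekind domain with finite residue
fields, $K$ is its quotient field, $E$ is any subset of $D$, and
$R=\Int(E,D)$. Taking $E=D=\mathcal O_F$ in the following statement gives
\cite[Theorem~2.2]{Chen}.

\begin{theorem}\label{thm:main}
The ring $R=\Int(E,D)$ has the stacked bases property.
\end{theorem}

\subsection{Standard facts and content}
The ring $\Int(D)$ is Pr\"ufer \cite[Theorem~VI.1.7]{CC}, and hence so is
its overring $R$. Finitely generated torsion-free modules over a Pr\"ufer
domain are projective \cite[Chapter~V]{FS}. A projective $R$-module $L$ of
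rank one is isomorphic to an invertible ideal, so $J\mapsto JL$ is an
order isomorphism from the ideals of $R$ to the submodules of $L$.

Let $M$ be a finitely generated projective $R$-module and
$M^*=\Hom_R(M,R)$. The \emph{content} of a submodule $N\subseteq M$ is the
ideal
\[
 \cont(N)=\sum_{\varphi\in M^*}\varphi(N),
\]
and $N$ has \emph{unit content} if $\cont(N)=R$. A finite dual basis of
$M$ shows that $\cont(N)$ is the smallest ideal $I$ with $N\subseteq IM$,
and that it is finitely generated if $N$ is. In particular
$M=\cont(M)M$, so $\cont(M)=R$ for $M\ne0$ by Nakayama's lemma.

Our first lemma supplies the idempotents.
\begin{lemma}\label{lem:power}
For $0\ne a\in D$ there is an integer $e\ge1$ such that
$f^e(1-f^e)\in aR$ for all $f\in R$.
\end{lemma}
\begin{proof}
The ring $D/aD$ is finite, so some $e\geq1$ satisfies $t^{2e}=t^e$ for all
$t\in D/aD$. The polynomial $f^e(1-f^e)/a$ then maps $E$ into $D$.
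\end{proof}

\subsection{Rank-one summands}
In this subsection $M$ is a finitely generated projective $R$-module and
$N\subseteq M$ has unit content. We first find a summand that lies in $N$
up to a constant.

\begin{lemma}\label{lem:line}
There are a rank-one direct summand $L$ of $M$ and a nonzero $a\in D$ with
$aL\subseteq N$.
\end{lemma}
\begin{proof}
Put $S=D\setminus\{0\}$, so that $S^{-1}R=K[X]$. Over this principal ideal
domain, $S^{-1}M$ is free and $S^{-1}N$ has unit content. The first
invariant factor of $S^{-1}N$ is thus a unit, so $S^{-1}N$ contains a
member $b$ of a basis of $S^{-1}M$. Let $L=M\cap K[X]b$. The quotient
$M/L$ is finitely generated and embeds in the torsion-free module
$S^{-1}M/K[X]b$, so it is projective. Hence $L$ is a direct summand of
$M$, of rank one. As $L$ is finitely generated and lies in $S^{-1}N$, some
$a\in S$ satisfies $aL\subseteq N$.
\end{proof}

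The main step removes the constant.
\begin{proposition}\label{prop:summand}
The module $N$ contains a rank-one direct summand of $M$.
\end{proposition}
\begin{proof}
Take $L$ and $a$ from Lemma~\ref{lem:line}, and $e$ from
Lemma~\ref{lem:power}. By a \emph{projection} we mean a linear map
$\pi:M\to L$ that is the identity on $L$. Write $\pi(N)=J_\pi L$ with
$J_\pi$ an ideal of $R$. Since $aL\subseteq N$,
\begin{equation}\label{eq:a}
 a\in J_\pi\qquad\text{for every projection }\pi.
\end{equation}
It suffices to find a projection $\rho$ with $J_\rho=R$. Indeed, the
surjection $\rho|_N:N\to L$ then splits, so $\rho$ maps some submodule
$P\subseteq N$ isomorphically onto $L$, and $M=P\oplus\ker\rho$.

\emph{Step 1: the ideals $J_\pi$ together generate $R$.}
Fix a projection $\pi$. For $\varphi\in M^*$ and $\ell\in L$, put
\[
 \pi'(x)=\varphi(x)\ell+\bigl(1-\varphi(\ell)\bigr)\pi(x)\qquad(x\in M).
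\]
As $L$ has rank one, $\varphi(x)\ell=\varphi(\ell)x$ for $x\in L$, so
$\pi'$ is a projection. The formula gives
$\varphi(N)\ell\subseteq\pi'(N)+\pi(N)$. Summing over $\varphi$ and
$\ell$, we find that $L=\cont(N)L$ is contained in the sum of the images
of $N$ under all projections. Thus there are projections
$\pi_1,\ldots,\pi_k$ and elements $f_i\in J_{\pi_i}$ with
$f_1+\cdots+f_k=1$.

\emph{Step 2: patching.}
Define projections by
\[
 \rho_1=\pi_1,\qquad
 \rho_i=f_i^e\,\pi_i+(1-f_i^e)\,\rho_{i-1}\quad(2\le i\le k),
\]
and set $\rho=\rho_k$. Suppose that $J_\rho$ lies in a maximal ideal $\m$.
Then $a\in\m$ by \eqref{eq:a}. Let $i$ be the last index with
$f_i\notin\m$. Modulo $\m$ we have $f_j^e\equiv0$ for $j>i$, and
$f_i^e\equiv1$ by Lemma~\ref{lem:power}. Hence
$\rho(x)\equiv\rho_i(x)\equiv\pi_i(x)$ modulo $\m L$ for all $x\in M$, and
\[
 f_iL\subseteq\pi_i(N)\subseteq\rho(N)+\m L=\m L.
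\]
This forces $f_i\in\m$, a contradiction. So $J_\rho=R$.
\end{proof}

\subsection{The induction on the rank}
It remains to split off one summand at a time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be finitely generated projective of rank $m$, and let
$N\subseteq M$ be finitely generated. We show by induction on $m$ that
\[
 M=\bigoplus_{i=1}^mP_i,\qquad N=\bigoplus_{i=1}^mI_iP_i,\qquad
 \cont(N)\supseteq I_1\supseteq\cdots\supseteq I_m,
\]
with each $P_i$ of rank one and with zero ideals allowed. The number of
nonzero $I_i$ is then the rank of $N$, and the theorem is the case
$M=R^m$.

The case $m=0$ is trivial. For $m\ge1$, let $I=\cont(N)$. If $N\ne0$,
then $I$ is invertible and we put $N_1=I^{-1}N$; if $N=0$, we put $N_1=M$.
In both cases $N_1$ is a submodule of $M$ of unit content, and $N=IN_1$.
Proposition~\ref{prop:summand} gives $M=P_1\oplus M'$ with
$P_1\subseteq N_1$ of rank one. Then $N_1=P_1\oplus(N_1\cap M')$, and
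therefore
\[
 N=IP_1\oplus N',\qquad N'=I(N_1\cap M')\subseteq IM'.
\]
The summand $N'$ of $N$ is finitely generated, and its content in $M'$ is
contained in $I$. Take $I_1=I$ and apply the induction hypothesis to
$N'\subseteq M'$.
\end{proof}

Very little about polynomials was used.
\begin{remark}
The same proof gives stacked bases over any Pr\"ufer domain $R$ with a
multiplicative set $S$ such that $S^{-1}R$ is a principal ideal domain and
$\dim R/aR\le0$ for all $a\in S$. In Step~2, choose $n\geq1$ and
$g_i\in R$ with $f_i^n\equiv f_i^{n+1}g_i$ modulo $a$, and use $f_ig_i$ in
place of $f_i^e$.
\end{remark}

\section{Maximal ideals and ultrafilters}\label{sec:max}
Now let $V$ be a rank-one valuation domain with maximal ideal $\m$,
valuation $v$ and value group $\Gamma\subseteq\mathbb R$. Let
$E\subseteq V$ be infinite and $A=\Int(E,V)$. A sequence $(x_n)$ of
distinct elements is \emph{pseudo-divergent} if $v(x_j-x_i)>v(x_k-x_j)$
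for all $i<j<k$, and \emph{pseudo-stationary} if equality always holds
instead. Let $W$ be a maximally complete immediate extension of $V$, with
quotient field $K'$ and maximal ideal $\n$. Write $\overline E^{\,W}$ for
the set of $z\in W$ such that $g(z)\in W$ for all $g\in\Int(E,W)$.

The following is \cite[Theorem~4.3]{Chen}.
\begin{theorem}\label{thm:max}
Suppose that no sequence in $E$ is pseudo-divergent or pseudo-stationary.
Then the maximal ideals of $A$ above $\m$ are exactly the ideals
$\m_z=\{f\in A:f(z)\in\n\}$ with $z\in\overline E^{\,W}$, and
$A/\m_z=V/\m$.
\end{theorem}

We use two results that predate the conjecture. First, under these
hypotheses every prime of $A$ above $\m$ has the form
$\m_{\U}=\{f\in A:\{x\in E:f(x)\in\m\}\in\U\}$ for an ultrafilter $\U$ on
$E$ \cite[Theorem~3.5]{BC}. Second, $K'$ is spherically complete: every
chain of balls $B(b,\gamma)=\{y\in K':v(y-b)\ge\gamma\}$, with $b\in K'$
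and $\gamma\in\Gamma$, has a common point. This is the usual reformulation
of \cite[Theorem~4]{Kaplansky42}.

The choice of $z$, the subdivision of balls and the Taylor expansion below
are those of \cite[\S\S4.1--4.3]{Chen}. The saving comes from working with
the ultrafilter throughout, which removes the extraction of
pseudo-convergent sequences and its case analysis.

Fix $\U$, and say \emph{almost all} for all $x$ in some member of $\U$.
The balls containing almost all $x$ meet pairwise, so they form a chain.
Let $z$ be a common point. Since $W=B(0,0)$ is one of these balls,
$z\in W$. The next lemma is the only property of $z$ we need.

\begin{lemma}\label{lem:avoid}
For each $\gamma\in\mathbb R$, almost all $x$ satisfy $v(x-z)\ne\gamma$.
\end{lemma}
\begin{proof}
Otherwise $Y=\{x\in E:v(x-z)=\gamma\}$ belongs to $\U$. The equivalence
relation $v(x-y)>\gamma$ has finitely many classes on $Y$, since infinitely
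many representatives would form a pseudo-stationary sequence. Some class
$C$ therefore belongs to $\U$. Fix $b\in C$. A sequence in
$C\setminus\{b\}$ along which $v(x-b)$ strictly decreases would be
pseudo-divergent. So $v(x-b)$ attains a minimum on $C\setminus\{b\}$,
unless that set is empty. In either case $C\subseteq B(b,\eta)$ for some
$\eta>\gamma$ in $\Gamma$. Then $z\in B(b,\eta)$, contrary to
$v(b-z)=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $g=\sum_jc_j(X-z)^j\in\Int(E,W)$, and consider the numbers
$v(c_j)+j\gamma$ with $c_j\ne0$. For only finitely many real $\gamma$ do
two of them coincide, or does one with $j\ge1$ vanish. By
Lemma~\ref{lem:avoid}, $v(x-z)$ avoids these values for almost all $x$.
For such $x$, the nonzero terms of $g(x)=\sum_jc_j(x-z)^j$ have distinct
valuations. As their sum lies in $W$, each term does, and those with
$j\ge1$ lie in $\n$. Hence $g(z)=c_0\in W$, and $g(x)\equiv g(z)$ modulo
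$\n$ for almost all $x$. Thus $z\in\overline E^{\,W}$ and
$\m_{\U}=\m_z$.

Conversely, evaluation at any $z\in\overline E^{\,W}$ induces a surjective
map of $V$-algebras $A\to W/\n=V/\m$ with kernel $\m_z$.
\end{proof}

\section{AI use disclosure}
This note, including its proofs, was written by an AI model.

\end{document}
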